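# A short proof of the Bertoin–Rouault limit theorems for homogeneous fragmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Rouault proved that the additive martingales of a homogeneous fragmentation converge uniformly in the parameter, and that the number of fragments of a given exponential size has sharp almost sure asymptotics. We give a short proof, directly in continuous time. We estimate the number of fragments above a level, which involves no parameter, and integrate this estimate. A deterministic Fourier lemma then gives both conclusions. The same lemma also gives their second theorem, on the probability of presence of abnormally large fragments.

## 1. Introduction

### The theorems

Let $\nu\neq0$ be a measure on the sequences $s_1\ge s_2\ge\dots\ge0$ with $\sum_j s_j=1$ and $s_1<1$, such that
$$\int(1-s_1)\,\nu(d\mathbf s)<\infty .\tag{1}$$
It may be infinite. It is *geometric* if it is finite and, for some $r>1$, the nonzero terms of $\nu$-almost every sequence are integer powers of $r$.

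Let $X(t)=(X_1(t)\ge X_2(t)\ge\cdots)$ be the càdlàg homogeneous fragmentation with dislocation measure $\nu$ and no erosion, started from a unit mass. Put
$$Z_t=\sum_{j:\,X_j(t)>0}\delta_{\log X_j(t)},\qquad 
\underline p=\inf\Big\{p:\int\sum_{j=2}^\infty s_j^{p+1}\,\nu(d\mathbf s)<\infty\Big\}.$$
The last series diverges for $p<-1$, so $-1\le\underline p\le0$. For $p>\underline p$ define
$$\Phi(p)=\int\Big(1-\sum_j s_j^{p+1}\Big)\nu(d\mathbf s),\qquad M(p,t)=e^{t\Phi(p)}\sum_jX_j(t)^{p+1},$$
$$a_t(p)=\sqrt t\;e^{-t((p+1)\Phi'(p)-\Phi(p))}.$$
Let $\bar p>0$ be the unique solution of $\Phi(p)=(p+1)\Phi'(p)$.

The main theorem of Bertoin and Rouault is the following. It is Theorem 3 in the arXiv version of [5], and includes Proposition 1 and Corollary 2 there.

**Theorem A.**

(i) *For every $p>\underline p$, $M(p,\cdot)$ is a càdlàg martingale. There is a random continuous function $M(\cdot,\infty)$ on $(\underline p,\bar p)$ such that, for every compact $K\subset(\underline p,\bar p)$,*
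$$\sup_{p\in K}|M(p,t)-M(p,\infty)|\longrightarrow0\quad\text{almost surely and in mean, as }t\to\infty.$$

(ii) *Suppose that $\nu$ is not geometric. Almost surely, for every compactly supported Riemann integrable $f$,*
$$a_t(p)\int f(t\Phi'(p)+y)\,Z_t(dy)\longrightarrow\frac{M(p,\infty)}{\sqrt{2\pi|\Phi''(p)|}}\int f(y)e^{-(p+1)y}\,dy,$$
*uniformly for $p$ in compact subsets of $(\underline p,\bar p)$.*

We also prove the other theorem of that paper, [5, Theorem 4]. Fix $J=[\alpha,\beta]$ with $\alpha<\beta$, and set
$$U_t(x)=\mathbb P(Z_t(x+J)>0),\qquad V_t(x)=\mathbb E\, Z_t(x+J).$$

**Theorem B.** *Suppose that $\nu$ is not geometric.*

(i) *For $p>\underline p$,*
$$a_t(p)\,V_t(-t\Phi'(p))\longrightarrow\frac1{\sqrt{2\pi|\Phi''(p)|}}\int_\alpha^\beta e^{-(p+1)y}\,dy .$$

(ii) *For $p>\bar p$, the ratio $U_t(-t\Phi'(p))/V_t(-t\Phi'(p))$ converges to a positive finite constant.*

### Earlier proofs

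The proofs of Theorem A known to me rest on Biggins' theorems for branching random walks [7]; see also Uchiyama [14]. Biggins obtains uniformity in the parameter from fractional moment bounds and Cauchy's integral formula on a suitable complex domain. He obtains the local asymptotics by Fourier inversion, with separate estimates for small and large frequencies, together with Stone's local limit theorem [13].

Bertoin and Rouault apply these results at integer times, using a moment bound from [4]. For (i), they pass to real times using an interval representation, Dini's theorem and a martingale with values in a Banach space. For (ii), they refer to an adaptation of the discussion in [7, p. 150]. Dadoun's extension to compensated fragmentations [9] also goes through [7]. Lyons' short proof of martingale convergence [11] treats one parameter at a time, and gives neither the uniformity nor (ii).

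In [5], Theorem B is deduced from the companion paper [6], which extends Rouault [12], and from the Croft–Kingman lemma. The proof in [6] analyses a Feynman–Kac formula built from Palm measures. Luo [10] treats the related problem for half-lines in discrete time, using a spine decomposition and time reversal.

### What is new

The statements are those of [5]. The contribution is the proof, which makes two simplifications.

1. **Uniformity comes from a counting function** (Proposition 3). All the additive martingales are Laplace transforms of one conditional counting function. We estimate this function pointwise. The supremum over the parameter then falls on a deterministic weight, and the supremum over time needs only the scalar Doob inequality. This replaces Cauchy's formula, the complex domain of convergence and the Banach-valued martingale.

2. **An estimate over one unit of time suffices** (Lemma 1). Positive measures that evolve by convolution, up to suitably summable errors, satisfy a local limit theorem. The errors are summed over all frequencies together and at all real times. No local limit theorem is quoted, and no separate passage from discrete to continuous time is needed.

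For Theorem B(ii), Lemma 1 reduces the proof to a linearization and one application of Hölder's inequality.

Several ingredients are borrowed. Fractional moments and Fourier inversion are used in this setting in [7]. Test functions with compactly supported Fourier transform are classical [8, Chapter 10]. The Jensen step in Lemma 2 is applied to $\nu$ in [5]. The path regularity argument is essentially that of [9]. The linearization in Section 5 imitates the classical treatment of subcritical Galton–Watson processes. I do not claim to recover the results of [6, 7] for general branching random walks.

## 2. Inputs and notation

Write
$$\theta=p+1,\qquad \underline\theta=\underline p+1\in[0,1],\qquad\bar\theta=\bar p+1>1.$$
For $\operatorname{Re}z>\underline\theta$, with $0^z=0$, put
$$\kappa(z)=\int\Big(\sum_js_j^z-1\Big)\nu(d\mathbf s),\qquad S_t(z)=\sum_jX_j(t)^z,\qquad W_t(z)=e^{-t\kappa(z)}S_t(z).$$
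Thus $\kappa(\theta)=-\Phi(p)$ and $W_t(\theta)=M(p,t)$. Let $m_t=\mathbb EZ_t$, and let $(\mathcal F_t)$ be the natural filtration. Constants $C$ may change from line to line.

We use three basic properties of the model [2, 3].

* **Branching.** Given $\mathcal F_t$, the fragments evolve as independent copies of $X$, scaled by their masses.
* **Conservation of mass.** $S_t(1)=1$.
* **First moment.** $\mathbb ES_t(z)=e^{t\kappa(z)}$. This is the Lévy–Khintchine formula for the logarithm of the tagged fragment.

Besides textbook facts, the only other input is the von Bahr–Esseen inequality [1]: for independent centred real random variables and $1\le\gamma\le2$,
$$\mathbb E\Big|\sum_j\xi_j\Big|^\gamma\le2\sum_j\mathbb E|\xi_j|^\gamma.\tag{2}$$
By Fatou's lemma it extends to almost surely convergent series.

We have $\kappa''(\theta)=\int\sum_js_j^\theta\log^2s_j\,d\nu>0$. So $\theta\kappa'(\theta)-\kappa(\theta)$ is strictly increasing, and it vanishes at $\bar\theta$. Hence
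$$\kappa(\theta)/\theta\ \text{ is strictly decreasing on }(\underline\theta,\bar\theta)\text{ and strictly increasing on }(\bar\theta,\infty).\tag{3}$$

For a measure $\rho$ on $\mathbb R$, define its tilted and recentred version by
$$(\mathcal T_t^\theta\rho)(g)=\int e^{\theta x-t\kappa(\theta)}\,g(x-t\kappa'(\theta))\,\rho(dx).$$
The quantities in both theorems have this form, since
$$\sqrt t\,(\mathcal T^\theta_t\rho)(g)=a_t(p)\int f(t\Phi'(p)+x)\,\rho(dx)\qquad\text{when }g(y)=e^{-\theta y}f(y).\tag{4}$$

Write $\hat\rho(u)=\int e^{iuy}\rho(dy)$, and set
$$\mu_t^\theta=\mathcal T_t^\theta Z_t,\qquad q_t^\theta=\mathcal T_t^\theta m_t,\qquad\psi_\theta(u)=\kappa(\theta+iu)-\kappa(\theta)-iu\kappa'(\theta).$$
Then
$$\hat q_t^\theta(u)=e^{t\psi_\theta(u)},\qquad\hat\mu_t^\theta(u)=e^{t\psi_\theta(u)}\,W_t(\theta+iu).\tag{5}$$

## 3. A deterministic lemma

**Lemma 1.** *Let $K\subset(\underline\theta,\infty)$ be compact. Let $\lambda_t^\theta$, for $t\ge0$ and $\theta\in K$, be finite positive measures on $\mathbb R$, with $\hat\lambda_n^\theta(u)$ continuous in $(\theta,u)$ for each integer $n\ge0$. Let $r_n\ge0$ satisfy $\sum_n\sqrt{n+1}\,r_n<\infty$. Suppose that for every $A\ge0$ there is a constant $C_A$ such that*
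$$\big|\hat\lambda_t^\theta(u)-e^{(t-n)\psi_\theta(u)}\hat\lambda_n^\theta(u)\big|\le C_A\,r_n\qquad(n\le t\le n+1,\ \theta\in K,\ |u|\le A).\tag{6}$$

(a) *There is a continuous function $L$ on $K$ such that*
$$\sup_{\theta\in K}|\lambda_t^\theta(\mathbb R)-L(\theta)|\le2C_0\sum_{n\ge\lfloor t\rfloor}r_n.$$

(b) *If $\nu$ is not geometric, then for every compactly supported Riemann integrable $g$, uniformly on $K$,*
$$\sqrt t\,\lambda_t^\theta(g)\longrightarrow\frac{L(\theta)}{\sqrt{2\pi\kappa''(\theta)}}\int g.\tag{7}$$

**Proof.** For (a), take $u=0$ in (6) and sum.

For (b), first observe that
$$\operatorname{Re}\psi_\theta(u)=-\int\sum_js_j^\theta\big(1-\cos(u\log s_j)\big)\,\nu(d\mathbf s)<0\qquad(u\ne0).$$
Indeed, equality would force all nonzero $s_j$ to be powers of $r=e^{2\pi/|u|}$, $\nu$-almost everywhere. Then $s_1\le1/r$, so $\nu$ would be finite by (1), and hence geometric. Also $\psi_\theta(u)=-\kappa''(\theta)u^2/2+O(|u|^3)$ near $0$, uniformly on $K$. By compactness, for each $A$ there is $c>0$ with
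$$\operatorname{Re}\psi_\theta(u)\le-cu^2\qquad(\theta\in K,\ |u|\le A).\tag{8}$$

We now omit $\theta$ from the notation; all estimates are uniform on $K$. Let $k\le t$ be a nonnegative integer. Telescoping (6) along the times $k,k+1,\dots,\lfloor t\rfloor,t$ and using (8), we obtain
$$\big|\hat\lambda_t(u)-e^{(t-k)\psi(u)}\hat\lambda_k(u)\big|\le C\sum_{k\le n\le t}r_n\,e^{-c(t-n+1)u^2}\qquad(|u|\le A).$$
Integrate in $u$ and use $t\le(n+1)(t-n+1)$. This gives
$$\sqrt t\int_{-A}^A\big|\hat\lambda_t-e^{(t-k)\psi}\hat\lambda_k\big|\,du\le C\sum_{n\ge k}\sqrt{n+1}\,r_n,\tag{9}$$
with $C$ independent of $k$ and $t$.

Call a real integrable function $g$ *band-limited* if $g(y)=\int\phi(u)e^{iuy}du$ for a continuous $\phi$ supported in some interval $[-A,A]$. For such $g$ we have $\lambda_t(g)=\int\phi\,\hat\lambda_t$ and $\int g=2\pi\phi(0)$. For fixed $k$, substituting $u=v/\sqrt t$ gives
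$$\sqrt t\int\phi(u)\,e^{(t-k)\psi(u)}\hat\lambda_k(u)\,du\longrightarrow\phi(0)\lambda_k(\mathbb R)\int e^{-\kappa''v^2/2}dv=\frac{\lambda_k(\mathbb R)}{\sqrt{2\pi\kappa''}}\int g .$$
The convergence is uniform on $K$. Indeed, for each $v$ the integrand converges uniformly on $K$, and by (8) it is dominated by a multiple of $e^{-cv^2/2}$ once $t\ge2k$. Combining this with (9) and letting $k\to\infty$ proves (7) for band-limited $g$.

Since the measures are positive, it remains to squeeze a compactly supported Riemann integrable $g$ between band-limited functions whose integrals are arbitrarily close. Squeezing first between smooth functions, we may assume $g\in C_c^\infty$. Smooth truncation of its Fourier transform approximates $g$ in the Schwartz topology. So for every $\varepsilon>0$ there is a band-limited $g_0$ with $|g(y)-g_0(y)|\le\varepsilon(|y|+2)^{-2}$. The function
$$H(y)=\frac{\sin^2y}{y^2}+\frac{\cos^2y}{(y-\pi/2)^2}\ \ge\ \frac1{(|y|+2)^2}$$
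is band-limited, being a sum of two translates of the Fejér kernel. Thus $g_0-\varepsilon H\le g\le g_0+\varepsilon H$, as required. ∎

## 4. Proof of Theorem A

### Path regularity

By branching and the first moment formula, $W_t(z)$ is a martingale. For each rational $a>\underline\theta$, the maximal inequality shows that $W_t(a)$ is almost surely bounded over rational $t$. Fatou's lemma and the right-continuity of $X$ extend this bound to all $t$. Since $X_j(t)\le1/j$,
$$\sum_{j>k}|X_j(t)^z|\le k^{a-\operatorname{Re}z}\,S_t(a)\qquad(\operatorname{Re}z>a).$$
So, almost surely, the series $S_t(z)$ converges locally uniformly in $(t,z)$. Hence $W_t(z)$ is càdlàg in $t$ and continuous in $z$. We work on this event.

### A moment bound

**Lemma 2.** *Let $\eta>\underline\theta$ and $\gamma\in(1,2]$ satisfy $\eta':=1+\gamma(\eta-1)>\underline\theta$. If $f$ is measurable and $0\le f(y)\le e^{\eta y}$, then*
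$$\mathbb E\big|Z_{n+1}(f)-\mathbb E[Z_{n+1}(f)\mid\mathcal F_n]\big|^\gamma\le8\,e^{\kappa(\eta')}\,e^{n\kappa(\gamma\eta)}.$$

**Proof.** Given $\mathcal F_n$, $Z_{n+1}(f)$ is a sum of independent variables $\zeta_j$, one for each fragment at time $n$. They satisfy
$$0\le\zeta_j\le X_j(n)^\eta\,S_1^{(j)}(\eta),$$
where the $S^{(j)}$ are copies of $S$ independent of $\mathcal F_n$. Jensen's inequality for the probability weights $X_k(1)$ gives $S_1(\eta)^\gamma\le S_1(\eta')$, whose mean is $e^{\kappa(\eta')}$.

Centring multiplies a $\gamma$-th moment by at most $2^\gamma\le4$. So by (2), the conditional $\gamma$-th moment of the centred sum is at most $8e^{\kappa(\eta')}S_n(\gamma\eta)$. Take expectations. ∎

### The key estimate

**Proposition 3.** *Let $K\subset(\underline\theta,\bar\theta)$ be compact. There are $\delta>0$ and random variables $R_n\ge0$ with $\mathbb ER_n\le Ce^{-\delta n}$ such that, almost surely, the measures $\mu_t^\theta$ satisfy (6) with $r_n=R_n$ and deterministic constants $C_A$.*

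**Proof.** Choose $\gamma\in(1,2]$ so close to $1$ that $\gamma\theta<\bar\theta$ and $1+\gamma(\theta-1)>\underline\theta$ on $K$. By (3), $\kappa(\gamma\theta)/\gamma<\kappa(\theta)$ on $K$. By compactness there are $\varepsilon,\delta>0$ such that, whenever $\theta\in K$ and $|\eta-\theta|\le\varepsilon$, Lemma 2 applies with $\kappa(\eta')$ bounded, and
$$\kappa(\gamma\eta)/\gamma\le\kappa(\theta)-\delta.\tag{10}$$

Fix $n$ and put $T=n+1$. For $t\in[n,T]$ consider the conditional counting function
$$N_t(x)=(Z_t*m_{T-t})\big((x,\infty)\big).$$
By branching, it is a version of $\mathbb E[Z_T((x,\infty))\mid\mathcal F_t]$, so it is a martingale in $t$. Let
$$\Delta(x)=\sup_{t\in[n,T]\cap\mathbb Q}|N_t(x)-N_n(x)|.$$
Doob's $L^\gamma$ inequality and Lemma 2, applied to $f=e^{\eta x}\mathbf 1_{(x,\infty)}$, give
$$\mathbb E\Delta(x)\le C\,e^{-\eta x+n\kappa(\gamma\eta)/\gamma}.$$
Take $\eta=\theta+\varepsilon$ if $x\ge0$, and $\eta=\theta-\varepsilon$ if $x<0$. By (10),
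$$e^{\theta x-T\kappa(\theta)}\,\mathbb E\Delta(x)\le Ce^{-\varepsilon|x|-\delta n}\qquad(\theta\in K,\ x\in\mathbb R).$$
Since $\Delta$ does not depend on $\theta$, we may take the supremum over $\theta$ and integrate. Thus
$$R_n:=\int\Big(\sup_{\theta\in K}e^{\theta x-T\kappa(\theta)}\Big)\Delta(x)\,dx\qquad\text{satisfies}\qquad\mathbb ER_n\le Ce^{-\delta n}.$$

Now let $z=\theta+iu$ with $\theta\in K$. The measure $Z_t*m_{T-t}$ has Laplace transform $e^{T\kappa(z)}W_t(z)$. As $\theta>0$, we have $e^{zy}=z\int_{-\infty}^ye^{zx}dx$, and Fubini's theorem gives the pathwise identity
$$e^{T\kappa(z)}W_t(z)=z\int e^{zx}N_t(x)\,dx.$$
Subtract the same identity at time $n$, and multiply by $e^{-T\kappa(\theta)}$. We get
$$\big|e^{T\psi_\theta(u)}\big|\,|W_t(z)-W_n(z)|\le|z|\,R_n$$
for rational $t\in[n,T]$, and hence for all $t\in[n,T]$ by right-continuity. By (5), and since $\operatorname{Re}\psi_\theta\le0$,
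$$\big|\hat\mu_t^\theta(u)-e^{(t-n)\psi_\theta(u)}\hat\mu_n^\theta(u)\big|=\big|e^{t\psi_\theta(u)}\big|\,|W_t(z)-W_n(z)|\le\big|z\,e^{-\psi_\theta(u)}\big|\,R_n .$$
The factor in front of $R_n$ is bounded for $\theta\in K$ and $|u|\le A$. ∎

### Conclusion

The series $\sum_n\sqrt{n+1}\,R_n$ has finite mean, so it converges almost surely. Lemma 1 therefore applies pathwise to $\mu_t^\theta$, whose total mass is $W_t(\theta)$.

Part (a) gives almost sure uniform convergence on $K$ to a continuous limit $W_\infty$. It also gives
$$\mathbb E\sup_{\theta\in K}|W_t(\theta)-W_\infty(\theta)|\le2C_0\sum_{n\ge\lfloor t\rfloor}\mathbb ER_n\le Ce^{-\delta t}.$$
This proves (i), with $M(p,\infty)=W_\infty(p+1)$.

Part (b), together with (4) for $\rho=Z_t$, proves (ii). The exceptional null set does not depend on $f$. Exhausting $(\underline\theta,\bar\theta)$ by countably many compact intervals makes it independent of $K$ as well. ∎

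## 5. Proof of Theorem B

Fix $\theta=p+1$, take $K=\{\theta\}$, and omit $\theta$ from the notation where convenient.

**Part (i).** By (5), the measures $q_t$ satisfy (6) with $r_n=0$, and they have mass $1$. Apply Lemma 1(b) and (4), with $\rho=m_t$ and $f=\mathbf 1_J$.

**Part (ii).** Now $\theta>\bar\theta$. Choose $\eta$ with $\max(\bar\theta,\theta/2)<\eta<\theta$, and put $\gamma=\theta/\eta\in(1,2)$. By (3),
$$\gamma\kappa(\eta)<\kappa(\theta).\tag{11}$$
We apply Lemma 1 to
$$\lambda_t=\mathcal T_t\big(U_t(x)\,dx\big).$$
Since $U_t\le V_t$, the mass of $\lambda_t$ is at most $L_0:=\int_Je^{-\theta y}dy$.

*Step 1: verification of (6).* Let $0\le h\le1$, and put
$$b_j=U_n(x-\log X_j(h)),\qquad B=\sum_jb_j,$$
where $j$ runs over the nonzero fragments. Branching at time $h$ gives
$$U_{n+h}(x)=\mathbb E\Big[1-\prod_j(1-b_j)\Big],$$
while $(m_h*U_n)(x)=\mathbb EB$. For every $\sigma\in[1,2]$,
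$$0\le B-1+\prod_j(1-b_j)\le B-1+e^{-B}\le\min(B,B^2)\le B^\sigma .$$

Markov's inequality gives $U_n(x)\le e^{n\kappa(\eta)-\eta(x+\alpha)}$. Since $\eta>1$, we have $S_h(\eta)\le1$, so $B$ obeys the same bound. Therefore
$$0\le(m_h*U_n-U_{n+h})(x)\le C\,e^{\sigma(n\kappa(\eta)-\eta x)}.$$
Take $\sigma=(\theta+\varepsilon)/\eta$ if $x\ge0$, and $\sigma=(\theta-\varepsilon)/\eta$ if $x<0$. By (11), for small enough $\varepsilon,\delta>0$,
$$0\le e^{\theta x-(n+h)\kappa(\theta)}\,(m_h*U_n-U_{n+h})(x)\le Ce^{-\varepsilon|x|-\delta n}.$$
Up to a translation, the middle expression is the density of $q_h*\lambda_n-\lambda_{n+h}$. This measure therefore has total variation at most $Ce^{-\delta n}$, and (6) holds with $r_n=e^{-\delta n}$. Let $L=\lim_t\lambda_t(\mathbb R)\le L_0$.

*Step 2: convergence of the ratio.* Put $G_t(y)=a_t(p)\,U_t(t\kappa'(\theta)+y)$. For $0<b\le1$, Lemma 1(b) and (4) give
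$$\frac1b\int_0^bG_t(y)\,dy\longrightarrow\frac{L}{\sqrt{2\pi\kappa''(\theta)}}\cdot\frac1b\int_0^be^{-\theta y}dy.$$
For $0\le y\le b$, the symmetric difference of $J$ and $y+J$ lies in $D=[\alpha,\alpha+b]\cup[\beta,\beta+b]$. Hence
$$|G_t(y)-G_t(0)|\le a_t(p)\,m_t\big(t\kappa'(\theta)+D\big).$$
By part (i), the limit superior of the right side is at most $Cb$. Letting $t\to\infty$ and then $b\to0$ gives $G_t(0)\to L/\sqrt{2\pi\kappa''(\theta)}$. By part (i) again, the ratio in the theorem converges to $L/L_0\le1$.

*Step 3: positivity.* Keeping only the largest fragment,
$$\lambda_n(\mathbb R)\ge\int e^{\theta x-n\kappa(\theta)}\,\mathbb P(\log X_1(n)\in x+J)\,dx=L_0\,e^{-n\kappa(\theta)}\,\mathbb E\big[X_1(n)^\theta\big].\tag{12}$$
Lemma 2 with $f(y)=e^{\eta y}$ gives
$$\|S_{n+1}(\eta)\|_\gamma\le e^{\kappa(\eta)}\|S_n(\eta)\|_\gamma+Ce^{n\kappa(\theta)/\gamma}.$$
By (11), iteration yields $\|S_n(\eta)\|_\gamma\le Ce^{n\kappa(\theta)/\gamma}$.

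Finally, $S_n(\theta)\le X_1(n)^{\theta-\eta}S_n(\eta)$ and $\theta-\eta=\theta(1-1/\gamma)$. Hölder's inequality gives
$$e^{n\kappa(\theta)}=\mathbb ES_n(\theta)\le\mathbb E\big[X_1(n)^\theta\big]^{1-1/\gamma}\cdot Ce^{n\kappa(\theta)/\gamma}.$$
So $e^{-n\kappa(\theta)}\,\mathbb E[X_1(n)^\theta]$ is bounded away from zero. By (12), $L>0$. ∎

## References

[1] B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36 (1965), 299–303.

[2] J. Berestycki, Ranked fragmentations. *ESAIM Probab. Stat.* 6 (2002), 157–175.

[3] J. Bertoin, Homogeneous fragmentation processes. *Probab. Theory Related Fields* 121 (2001), 301–318.

[4] J. Bertoin, The asymptotic behavior of fragmentation processes. *J. Eur. Math. Soc.* 5 (2003), 395–416.

[5] J. Bertoin and A. Rouault, Discretization methods for homogeneous fragmentations. *J. London Math. Soc.* 72 (2005), 91–109. arXiv:math/0409545.

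[6] J. Bertoin and A. Rouault, Asymptotical behaviour of the presence probability in branching random walks and fragmentations. arXiv:math/0409547 (2004).

[7] J. D. Biggins, Uniform convergence of martingales in the branching random walk. *Ann. Probab.* 20 (1992), 137–151.

[8] L. Breiman, *Probability*. Addison-Wesley, 1968.

[9] B. Dadoun, Asymptotics of self-similar growth-fragmentation processes. *Electron. J. Probab.* 22 (2017). arXiv:1606.00829.

[10] L. Luo, Precise upper deviation estimates for the maximum of a branching random walk. *Electron. J. Probab.* 30 (2025), paper 18. arXiv:2403.03687.

[11] R. Lyons, A simple path to Biggins' martingale convergence for branching random walk. In *Classical and Modern Branching Processes*, IMA Vol. Math. Appl. 84, Springer, 1997, 217–221.

[12] A. Rouault, Precise estimates of presence probabilities in the branching random walk. *Stochastic Process. Appl.* 44 (1993), 27–39.

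[13] C. Stone, On local and ratio limit theorems. In *Proc. Fifth Berkeley Symp. Math. Statist. Probab.*, Vol. II, Part 2, 1967, 217–224.

[14] K. Uchiyama, Spatial growth of a branching process of particles living in $\mathbb R^d$. *Ann. Probab.* 10 (1982), 896–918.
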